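\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,paralist}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\KG}{\mathrm{KG}}
\newcommand{\cd}{\mathrm{cd}}
\newcommand{\twr}{\mathrm{twr}}
\newcommand{\eu}{\mathbf{e}}

\begin{document}

\title{A topological Alon--Dubiner theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Han and Zhang recently answered a question of Alon and Dubiner by showing that among any $4^dn$ elements of $(\Z/n)^d$ there are $n$ with sum zero. We prove that a bound of this size persists when the $n$ elements are required to form a hyperedge of a given hypergraph, with the number of elements replaced by the connectivity of the box complex. This (1) extends the topological approach to the Erd\H os--Ginzburg--Ziv theorem from groups of prime order to abelian $p$-groups of every rank. It also (2) gives a common generalization, for all $n$, of the Han--Zhang theorem and the zero-sum theorem for Kneser hypergraphs. Both results follow from a topological lower bound for the slice rank of symmetric tensors. Lastly, we (3) show that zero-sum Ramsey numbers of hypergraphs can be of tower type even when the two-color Ramsey numbers are linear.
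\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

Let $s((\Z/n)^d)$ be the least $N$ such that every sequence of $N$ elements of $(\Z/n)^d$ has $n$ terms summing to zero. The theorem of Erd\H os, Ginzburg, and Ziv (EGZ)~\cite{EGZ61} gives the value $2n-1$ for $d=1$, and Reiher~\cite{Rei07} obtained $4n-3$ for $d=2$. The growth in higher rank has been a central problem of zero-sum theory since the work of Harborth~\cite{Har73}, who gave the lower bound $2^d(n-1)+1$. Alon and Dubiner~\cite{AD95} proved that the growth in $n$ is linear and asked for a bound of the form $C^dn$. Zakharov~\cite{Zak20} obtained $4^dn$ for primes $n$ that are large in terms of $d$, and Han and Zhang~\cite{HZ26} have now obtained $4^dn$ for all $n$ and $d$ by the polynomial method. For $n=3$ the problem is equivalent to the cap set problem, where that method gives $O(2.756^d)$~\cite{CLP17,EG17}.

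In zero-sum Ramsey theory only some sets of $n$ terms are allowed, namely the hyperedges of an $n$-uniform hypergraph $H$; see~\cite{Car96} for a survey. Frick, Lehmann Duke, McNamara, Park-Kaufmann, Raanes, Simon, Thornburgh, and Wellner~\cite{F+23} showed that the topological method of Lov\'asz~\cite{Lov78} applies in this setting. They proved that for $p$ prime, every $\Z/p$-coloring of a $p$-uniform hypergraph has a zero-sum hyperedge unless its box complex maps equivariantly to $S^{2p-3}$. Their argument needs the order of the group to equal the size of the hyperedges, so it does not reach $(\Z/n)^d$ for $d\ge2$.

Here we combine the topological and the polynomial methods. Specifically, we
\begin{compactenum}[(i)]
\item prove zero-sum criteria for box complexes and for Kneser hypergraphs in every rank $d$, with thresholds below $4^dn$;
\item derive these from a general topological lower bound for slice rank; and
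\item show that, for hypergraphs, zero-sum Ramsey numbers can exceed two-color Ramsey numbers by any prescribed number of exponentials.
\end{compactenum}

\subsection{Zero-Sum Hyperedges in Arbitrary Rank}

Let $H$ be an $n$-uniform hypergraph on a finite set $V$, and let $\Gamma$ be an abelian group. Given a \textbf{$\Gamma$-coloring} $c\colon V\to\Gamma$, we call a hyperedge \textbf{zero-sum} if the colors of its vertices add up to $0$. The \textbf{box complex} $B(H)$ is the simplicial complex on $V\times[n]$ whose faces are the sets $\bigcup_i A_i\times\{i\}$ such that $A_1,\dots,A_n\subseteq V$ are pairwise disjoint and every choice of $a_1\in A_1,\dots,a_n\in A_n$ gives a hyperedge. The last condition is vacuous if some $A_i$ is empty.

Our bounds involve the number of monomials that appears in the cap set theorem. For a prime power $q$, put
\[
\rho(q,d)=\#\Big\{\alpha\in\{0,\dots,q-1\}^d \;\Big|\; \textstyle\sum_j\alpha_j\le \frac{q-1}{q}\,d\Big\}
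\qquad\text{and}\qquad \kappa(q,d)=3\rho(q,d)-1 .
\]
Every $\alpha$ counted here has coordinate sum at most $d-1$. Hence, whatever the value of $q$,
\[
\kappa(q,d)\le \kappa_d:=3\binom{2d-1}{d}-1<4^d .
\]
Our main result is the following (the proof is in Section~\ref{sec:box}).

\begin{thm}\label{thm:box}
Let $q$ be a prime power, let $d\ge1$, and let $H$ be a $q$-uniform hypergraph. If $B(H)$ is $\big(\kappa(q,d)(q-1)-1\big)$-connected, then every $(\Z/q)^d$-coloring of $H$ has a zero-sum hyperedge.
\end{thm}

The complete $q$-uniform hypergraph on $N$ vertices has the $(N-2)$-connected box complex $[q]^{*N}$. In this case Theorem~\ref{thm:box} reads $s((\Z/q)^d)\le\kappa(q,d)(q-1)+1$. This is the EGZ bound $2q-1$ when $d=1$, has the Ellenberg--Gijswijt growth rate when $q=3$, and is always below $4^dq$.

For Kneser hypergraphs the hypothesis becomes combinatorial and the modulus may be arbitrary. Let $\mathcal F$ be a family of nonempty subsets of $[m]$. The vertices of the \textbf{Kneser hypergraph} $\KG^n(\mathcal F)$ are the members of $\mathcal F$, and its hyperedges are the collections of $n$ pairwise disjoint members. The \textbf{colorability defect} $\cd^n(\mathcal F)$ is the least number of elements of $[m]$ left uncovered by $n$ pairwise disjoint sets, none of which contains a member of $\mathcal F$. We prove the next result in Section~\ref{sec:cd}.

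\begin{thm}\label{thm:cd}
Let $n\ge2$ and $d\ge1$ be integers, and let $\kappa\le\kappa_d$ be the maximum of $\kappa(p,d)$ over the primes $p$ dividing $n$. If $\cd^n(\mathcal F)>\kappa(n-1)$, then every $(\Z/n)^d$-coloring of $\KG^n(\mathcal F)$ has a zero-sum hyperedge.
\end{thm}

For $d=1$ we have $\kappa=2$, and this is~\cite[Theorem~1.3]{F+23}. For the family of singletons it gives the theorem of Han and Zhang. By the inequality of K\v r\'i\v z~\cite{Kri92,Kri00}, the same hypothesis forces a monochromatic hyperedge in every coloring with $\kappa$ colors. So although the group has $n^d$ elements, the topological method produces zero-sums at the cost of fewer than $4^d$ colors.

The family of all $k$-subsets of $[m]$ has defect $m-n(k-1)$ when $m\ge n(k-1)$, which gives the following.

\begin{cor}\label{cor:matching}
If $m\ge nk+(\kappa_d-1)(n-1)$, then every coloring of the $k$-subsets of $[m]$ by $(\Z/n)^d$ has $n$ pairwise disjoint $k$-subsets whose colors sum to zero.
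\end{cor}

The case $d=1$ is the classical theorem on zero-sum matchings~\cite{BD92,Car96}. In higher rank, earlier results give two weaker thresholds. Applying~\cite{HZ26} to a collection of disjoint $k$-sets requires $m\ge4^dnk$, and applying the theorem of Alon, Frankl, and Lov\'asz~\cite{AFL86} with $n^d$ colors requires $m\ge nk+(n^d-1)(n-1)$. Corollary~\ref{cor:matching} and Remark~\ref{rem:lower} show that the true threshold is $nk+2^{\Theta(d)}(n-1)$ for $d\ge2$, uniformly in $n$ and $k$.

\subsection{A Topological Bound for Slice Rank}

The \textbf{slice rank}~\cite{Tao16} of a function $T\colon V^q\to\F_p$ is the least number of terms needed to write $T$ as a sum of products, each of a function of one variable and a function of the other $q-1$ variables. Theorems~\ref{thm:box} and~\ref{thm:cd} both come from a slightly stronger form of the following statement (see Theorem~\ref{thm:euler}).

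\begin{thm}\label{thm:slice}
Let $q$ be a power of the prime $p$, and let $H$ be a $q$-uniform hypergraph on $V$. Let $T\colon V^q\to\F_p$ be a symmetric function of slice rank $\rho$ that vanishes on all hyperedges and satisfies $T(v,\dots,v)=1$ for all $v\in V$. Then $B(H)$ is not $\big((3\rho-1)(q-1)-1\big)$-connected.
\end{thm}

Unlike Tao's lemma on diagonal tensors, this places no condition on $T$ away from the diagonal and the hyperedges. The closest earlier results concern $q=2$, where $T$ is a matrix. They are the topological lower bounds for the minrank of a graph due to Haviv~\cite{Hav19} and to Alishahi and Meunier~\cite{AM21}.

\subsection{Zero-Sum Versus Two-Color Ramsey Numbers}

Let $G$ be an $r$-uniform hypergraph with $k$ edges. We write $R(G,\ell)$ for its $\ell$-color Ramsey number, and $R(G,\Z/k)$ for the least $N$ such that every $\Z/k$-coloring of the $r$-subsets of $[N]$ contains a copy of $G$ with sum zero. Then $R(G,2)\le R(G,\Z/k)\le R(G,k)$. It is observed in~\cite[Section~3]{F+23} that the topological criteria for the first two numbers agree when $k$ is prime, and the question is raised there, for graphs, whether $R(G,\Z/k)$ grows like $R(G,2)$. We show in Section~\ref{sec:shadow} that this fails in every uniformity $r\ge3$. Let $\twr_1(x)=x$ and $\twr_{h+1}(x)=2^{\twr_h(x)}$.

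\begin{thm}\label{thm:tower}
Let $r\ge3$ and $h=\max\{2,\lfloor r/2\rfloor-1\}$. There are constants $C,\delta>0$ such that for infinitely many primes $k$, some $r$-uniform hypergraph $G$ with $k$ edges satisfies
\[
R(G,2)\le Ck\qquad\text{and}\qquad R(G,\Z/k)\ge\twr_h(k^{\delta}).
\]
\end{thm}

We make no claim about the case $r=2$.

\section{Background: Equivariant Cohomology}\label{sec:background}

We use the ideal-valued index of Fadell and Husseini~\cite{FH88}, in the form familiar from the prime power case of the topological Tverberg theorem~\cite{Sar00,Vol96}. For the homological algebra see Brown~\cite{Bro82}.

Throughout Sections~\ref{sec:background} and~\ref{sec:box} we fix a prime power $q=p^a$, the field $\F=\F_p$, and the group $P=(\Z/p)^a$. All chains and cohomology have coefficients in $\F$.

\begin{defn}
A \textbf{$P$-poset} is a finite poset $X$ on which $P$ acts by order-preserving maps. We identify $X$ with its order complex, and we write $\varepsilon_X\colon C_*(X)\to\F$ for the augmentation of its simplicial chain complex. A class $x\in H^*(P)$ \textbf{vanishes on $X$} if its image in the Borel cohomology $H^*_P(X)$ is zero.
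\end{defn}

Let $\Delta$ be the simplex with vertex set $P$, and let $\mathcal S$ be the $P$-poset of nonempty proper subsets of $P$. Then $\mathcal S$ subdivides $\partial\Delta$, which is the sphere of the reduced regular representation of $P$. We denote the mod $p$ Euler class of this representation by $\eu\in H^{q-1}(P)$. The following facts are standard.

\begin{prop}\label{prop:facts}
Let $X$ be a $P$-poset.
\begin{compactenum}[(a)]
\item The class $\eu$ vanishes on $\mathcal S$ and is not a zero divisor in $H^*(P)$.
\item If there is an equivariant order-preserving map $X\to Y$, then every class that vanishes on $Y$ vanishes on $X$.
\item If $X$ is $(j-1)$-connected, then no nonzero class of degree at most $j$ vanishes on $X$.
\item If $P$ acts freely on $X$ and $\dim X<j$, then every class of degree $j$ vanishes on $X$.
\item If $X$ is the union of invariant subposets $X_1,\dots,X_\ell$ and $x_i$ vanishes on $X_i$ for each $i$, then $x_1\cdots x_\ell$ vanishes on $X$.
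\end{compactenum}
\end{prop}

For (a), note that $\eu$ is a product of nonzero elements of the polynomial subalgebra of $H^*(P)$, over which $H^*(P)$ is free. Part (c) follows from the Serre spectral sequence, and (d) from $H^*_P(X)=H^*(X/P)$. For (e), the open stars of the $X_i$ cover $X$ and deformation retract equivariantly onto the $X_i$, so the relative cup product applies.

\subsection{A Vanishing Criterion at the Level of Chains}

Let $\Lambda$ be the augmented chain complex of $\Delta$, graded by the number of vertices. Thus $\Lambda_j$ has one generator $\theta_I$, determined up to sign, for each $j$-subset $I\subseteq P$. Let $D\subset\Lambda$ be the subcomplex in degrees $0,\dots,q-1$, and let $\iota\colon\F\to D$ be the inclusion of $D_0$.

In the derived category of $\F[P]$-modules we have $H^j_P(X)=\mathrm{Hom}(C_*(X),\F[j])$, where $\F[j]$ is the trivial module placed in degree $j$. The map $H^j(P)\to H^j_P(X)$ is composition with $\varepsilon_X$. The complex $D$ is the mapping cone of the augmentation $C_*(\partial\Delta)\to\F$. It is therefore isomorphic in the derived category to $C_*(\Delta,\partial\Delta)=\F[q-1]$, and $\iota$ corresponds to the quotient map $C_*(\Delta)\to C_*(\Delta,\partial\Delta)$. As the Euler class is the restriction of the Thom class, $\iota$ represents $\pm\eu$.

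\begin{lem}\label{lem:chain}
Let $X$ be a $P$-poset, and let $E$ be a bounded chain complex of $\F[P]$-modules with an equivariant quasi-isomorphism $\varepsilon\colon E\to\F$. Suppose that there are equivariant chain maps $\eta\colon\F\to E$, $\alpha\colon C_*(X)\to E$, and $\tau\colon E\to D$ such that
\[
\varepsilon\eta=\mathrm{id},\qquad \varepsilon\alpha=\varepsilon_X,\qquad \tau\eta=\iota,\qquad \tau\alpha=0 .
\]
Then $\eu$ vanishes on $X$.
\end{lem}

\begin{proof}
In the derived category $\varepsilon$ is invertible, so $\eta\varepsilon=\mathrm{id}$ there. Hence $\iota\varepsilon_X=\tau\eta\varepsilon\alpha=\tau\alpha=0$.
\end{proof}

\section{A box complex bound for slice rank}\label{sec:box}

Let $H$ be a $q$-uniform hypergraph on a nonempty set $V$. We index the parts of a face of $B(H)$ by $P$, writing $\sigma=(A_g)_{g\in P}$, and we regard $B(H)$ as the $P$-poset of its nonempty faces. The group acts by translating the indices. Since the parts are disjoint, the action is free.

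Let $U$ be the $\F$-vector space with basis $V$, and let $\langle A\rangle\subseteq U$ denote the span of $A\subseteq V$. A function $T\colon V^P\to\F$ extends to a linear form on $U^{\otimes P}$, which we also call $T$.

\begin{thm}\label{thm:euler}
Let $T\colon V^P\to\F$ be invariant under translation of the indices. Suppose that
\begin{compactenum}[(i)]
\item $T(v,\dots,v)=1$ for all $v\in V$;
\item $T$ vanishes on every ordering of every hyperedge of $H$; and
\item $T$ vanishes on $K^{\otimes P}$ for some subspace $K\subseteq U$ of codimension at most $\rho$.
\end{compactenum}
Then $\eu^{3\rho-1}$ vanishes on $B(H)$.
\end{thm}

Before turning to the proof, we deduce Theorems~\ref{thm:slice} and~\ref{thm:box}.

\begin{proof}[Proof of Theorem~\ref{thm:slice}]
The one-variable factors in a slice decomposition of $T$ extend to $\rho$ linear forms on $U$. Their common kernel $K$ satisfies (iii). So the nonzero class $\eu^{3\rho-1}$, of degree $(3\rho-1)(q-1)$, vanishes on $B(H)$. Now apply Proposition~\ref{prop:facts}(c).
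\end{proof}

In the same way, Theorem~\ref{thm:box} follows from the next corollary. Its proof uses the group algebra form of the polynomial method, as in Petrov~\cite{Pet16}.

\begin{cor}\label{cor:euler}
If $H$ has a $(\Z/q)^d$-coloring with no zero-sum hyperedge, then $\eu^{\kappa(q,d)}$ vanishes on $B(H)$.
\end{cor}

\begin{proof}
Let $c$ be the coloring. Let $T((v_g)_g)$ be $1$ if $\sum_g c(v_g)=0$, and $0$ otherwise. Then $T$ is symmetric and satisfies (i) and (ii).

The group algebra of $(\Z/q)^d$ over $\F$ is $R=\F[t_1,\dots,t_d]/(t_1^q,\dots,t_d^q)$, where the $1+t_j$ are the standard generators of the group. Let $\phi\colon U\to R$ be the linear map sending $v$ to the group element $c(v)$. Then $T(\bigotimes_g u_g)$ is the coefficient of the identity in $\prod_g\phi(u_g)$.

Let $\mathfrak a\subset R$ be spanned by the monomials of degree greater than $(q-1)d/q$. It has codimension $\rho(q,d)$. Every monomial of degree greater than $(q-1)d$ is zero in $R$, so $\mathfrak a^q=0$. Hence $K=\phi^{-1}(\mathfrak a)$ satisfies (iii) with $\rho=\rho(q,d)$.
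\end{proof}

We now assume the hypotheses of Theorem~\ref{thm:euler}. Let $\mu\colon U\to\F$ be the sum of the coordinates. For every $u=\sum_v u_vv\in U$ we have
\begin{equation}\label{eq:frob}
T(u^{\otimes P})=\sum_{v\in V}u_v^q=\mu(u).
\end{equation}
Indeed, in the multilinear expansion of the left side, the terms in one $P$-orbit of $V^P$ are equal, and the orbit of a nonconstant tuple has size divisible by $p$.

By~\eqref{eq:frob} and (iii), $\mu$ vanishes on $K$, so it descends to $Q=U/K$. Let $\pi\colon U\to Q$ be the quotient map. To a face $\sigma=(A_g)_g$ we attach the subspaces
\[
W_g(\sigma)=\pi\langle A_g\rangle\subseteq Q,\qquad g\in P .
\]
They grow with $\sigma$, and $\mu$ is nonzero on $W_g(\sigma)$ whenever $A_g\ne\emptyset$. Faces on which these subspaces differ will be handled by sorting them by dimension, in the spirit of~\cite{AM21}. The main step concerns the faces on which they all agree.

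\begin{lem}\label{lem:equal}
Let $W\subseteq Q$ be a subspace, and let $X_W$ be the $P$-poset of all $\sigma\in B(H)$ with $W_g(\sigma)=W$ for every $g$. Then $\eu$ vanishes on $X_W$.
\end{lem}

\begin{proof}
We may assume that $X_W$ is nonempty. Then there is $w\in W$ with $\mu(w)=1$, and all parts of every $\sigma\in X_W$ are nonempty. Let $L=\pi^{-1}(\F w)$. The form $\mu$ maps $L$ onto $\F$ with kernel $K$. We construct the data of Lemma~\ref{lem:chain}.

Let $\mathbf L=(L_g)_{g\in P}$ be any family of subspaces of $L$ with $\mu(L_g)=\F$ for all $g$. Define
\[
E(\mathbf L)=\bigoplus_{I\subseteq P}\ \theta_I\otimes\bigotimes_{g\in P}L_g^I\ \subseteq\ \Lambda\otimes U^{\otimes P},
\qquad\text{where}\quad
L_g^I=\begin{cases}L_g\cap K&\text{if } g\in I,\\ L_g&\text{if } g\notin I.\end{cases}
\]
Removing an element from $I$ can only enlarge the spaces $L_g^I$. So $E(\mathbf L)$ is a chain complex under the differential $\partial\otimes\mathrm{id}$, graded by $|I|$. Once $P$ is ordered, it is isomorphic to the tensor product of the $q$ two-term complexes $L_g\cap K\hookrightarrow L_g$ in degrees $1$ and $0$. Each of these is quasi-isomorphic to $\F$ by way of $\mu$. By the K\"unneth formula, the map $\varepsilon=\mu^{\otimes P}$ on degree zero is a quasi-isomorphism
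\begin{equation}\label{eq:acyclic}
\varepsilon\colon E(\mathbf L)\longrightarrow\F .
\end{equation}

Let $E=E(L,\dots,L)$. The group $P$ acts on $E$ by acting on $\Lambda$ and simultaneously permuting the tensor factors, and $\varepsilon$ is equivariant. Since $T$ is invariant, $\tau=\mathrm{id}\otimes T$ is an equivariant chain map $E\to\Lambda$. In degree $q$ we have $E_q=\theta_P\otimes K^{\otimes P}$, where $\tau$ is zero by (iii). Thus $\tau$ maps $E$ to $D$.

Next choose $u\in L$ with $\mu(u)=1$ and put $\eta(1)=\theta_\emptyset\otimes u^{\otimes P}$. Then $\eta$ is equivariant and $\varepsilon\eta=\mathrm{id}$. By~\eqref{eq:frob} we also have $\tau\eta=\iota$.

It remains to construct $\alpha$. For $\sigma=(A_g)_g\in X_W$, each space $\langle A_g\rangle$ contains a preimage of $w$, so $\mu(\langle A_g\rangle\cap L)=\F$. We may therefore define the subcomplex
\[
E(\sigma)=E\big((\langle A_g\rangle\cap L)_{g\in P}\big)\subseteq E .
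\]
We have $E(\sigma)\subseteq E(\sigma')$ for $\sigma\le\sigma'$, and $E(h\sigma)=hE(\sigma)$ for $h\in P$. Every transversal of the $A_g$ is a hyperedge, so by (ii) the form $T$ vanishes on $\bigotimes_g\langle A_g\rangle$. Hence $\tau$ is zero on each $E(\sigma)$.

The group $P$ freely permutes the simplices $\sigma_0<\dots<\sigma_j$ of $X_W$. By induction on $j$ we define $\alpha$ on one simplex from each orbit and extend equivariantly, in such a way that
\[
\alpha(\sigma_0<\dots<\sigma_j)\in E(\sigma_j).
\]
For $j=0$, take any element of degree zero in $E(\sigma_0)$ on which $\varepsilon$ equals $1$. For $j\ge1$, the image of the boundary of the simplex is already defined. It is a cycle of $E(\sigma_j)$, and it lies in the kernel of $\varepsilon$ if $j=1$. By~\eqref{eq:acyclic} it is the boundary of some element of $E(\sigma_j)$, which we take as the image of the simplex. The resulting chain map satisfies $\varepsilon\alpha=\varepsilon_{X_W}$ and $\tau\alpha=0$, so Lemma~\ref{lem:chain} applies.
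\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:euler}]
We may assume that $\rho=\dim Q$. For $\sigma\in B(H)$, the number $\max_g\dim W_g(\sigma)$ lies in $[\rho]$. For each $j\in[\rho]$ we split the faces on which this maximum equals $j$ into three invariant subposets:
\begin{compactitem}
\item $X_j$, where some $W_g(\sigma)$ has dimension less than $j$;
\item $Y_j$, where all $W_g(\sigma)$ have dimension $j$ but are not all equal;
\item $Z_j$, where all $W_g(\sigma)$ are equal.
\end{compactitem}
Since $Y_\rho$ is empty, $3\rho-1$ of these subposets cover $B(H)$. By Proposition~\ref{prop:facts}(e) it suffices to show that $\eu$ vanishes on each of them.

On $X_j$, the rule $\sigma\mapsto\{g\mid\dim W_g(\sigma)=j\}$ is an equivariant order-preserving map to $\mathcal S$.

For $Y_j$, fix a linear order on the subspaces of $Q$, and send $\sigma$ to the set of indices $g$ at which $W_g(\sigma)$ is smallest in this order. This set is nonempty and proper. Comparable elements of $Y_j$ have the same subspaces $W_g$, and so the same image. We again obtain an equivariant order-preserving map to $\mathcal S$. Thus $\eu$ vanishes on $X_j$ and on $Y_j$ by Proposition~\ref{prop:facts}(a) and~(b).

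Finally, comparable elements of $Z_j$ have the same subspace $W$. So the order complex of $Z_j$ is the disjoint union of those of the posets $X_W$ with $\dim W=j$, and $\eu$ vanishes on it by Lemma~\ref{lem:equal}.
\end{proof}

\begin{rem}
The topological hypothesis of Theorem~\ref{thm:box} cannot be replaced by a lower bound on the chromatic number that depends only on $d$. Take $q$ vertices of each color in $(\Z/q)^d$, and let the hyperedges be all $q$-sets with nonzero sum. Any $q+1$ vertices include two of different colors, and deleting one of these two leaves a hyperedge. So the chromatic number is at least $q^d$, although no hyperedge is zero-sum.
\end{rem}

\begin{rem}
For $d=1$ and $q=p$, Corollary~\ref{cor:euler} says that $\eu^2$ vanishes on $B(H)$. In this case~\cite{F+23} gives the stronger conclusion that $B(H)$ maps equivariantly to $S^{2p-3}$. We do not know whether, in rank $d$, a coloring without zero-sum hyperedges yields an equivariant map to a sphere of dimension $C^dp$ with a free action.
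\end{rem}

\section{Proof of Theorem~\ref{thm:cd}}\label{sec:cd}

For primes we combine Corollary~\ref{cor:euler} with the usual estimate of the index of a Kneser hypergraph by its colorability defect~\cite{Kri92}. We pass to composite moduli by the reduction of K\v r\'i\v z~\cite{Kri00}, as was done for $d=1$ in~\cite{F+23}.

\begin{lem}\label{lem:cd}
Let $p$ be a prime and $P=\Z/p$. If $\cd^p(\mathcal F)>\kappa(p-1)$ for an integer $\kappa\ge1$, then $\eu^\kappa$ does not vanish on $B(\KG^p(\mathcal F))$.
\end{lem}

\begin{proof}
Let $X$ be the $P$-poset of all tuples $(B_g)_{g\in P}$ of pairwise disjoint subsets of $[m]$, not all empty. It is the face poset of the join $P^{*m}$, so it is free and $(m-2)$-connected. Let $X_0$ consist of the tuples in which no $B_g$ contains a member of $\mathcal F$, and let $X_1=X\setminus X_0$.

Put $j=m-\cd^p(\mathcal F)$. A tuple in $X_0$ covers at most $j$ elements, so $\dim X_0<j$. By Proposition~\ref{prop:facts}(d), a generator $x$ of $H^j(\Z/p)\cong\F_p$ vanishes on $X_0$. Moreover, setting $A_g=\{F\in\mathcal F\mid F\subseteq B_g\}$ defines an equivariant order-preserving map $X_1\to B(\KG^p(\mathcal F))$.

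If $\eu^\kappa$ vanished on the box complex, then $x\eu^\kappa$ would vanish on $X$ by Proposition~\ref{prop:facts}(b) and~(e). But this class is nonzero and has degree $j+\kappa(p-1)\le m-1$, contradicting Proposition~\ref{prop:facts}(c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cd}]
Fix $d$ and $\kappa$. Call an integer $n\ge2$ \emph{admissible} if, whenever $\cd^n(\mathcal F)>\kappa(n-1)$ and $c\colon\mathcal F\to\Z^d$, there are $n$ pairwise disjoint members of $\mathcal F$ whose colors have their sum in $n\Z^d$. By Corollary~\ref{cor:euler} and Lemma~\ref{lem:cd}, every prime $p$ with $\kappa(p,d)\le\kappa$ is admissible. It remains to show that if $a$ and $b$ are admissible, then so is $n=ab$.

Suppose that $\cd^n(\mathcal F)>\kappa(n-1)$. For $B\subseteq[m]$, let $\mathcal F|_B$ be the family of members of $\mathcal F$ contained in $B$, on the ground set $B$. Put
\[
\mathcal F'=\{B\subseteq[m]\mid\cd^a(\mathcal F|_B)>\kappa(a-1)\}.
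\]
We claim that $\cd^b(\mathcal F')>\kappa(b-1)$. Otherwise there are pairwise disjoint sets $B_1,\dots,B_b\notin\mathcal F'$ that cover all but at most $\kappa(b-1)$ elements of $[m]$. Apart from at most $\kappa(a-1)$ elements, each $B_i$ splits into $a$ sets containing no member of $\mathcal F$. Then $\cd^n(\mathcal F)\le\kappa(b-1)+b\kappa(a-1)=\kappa(n-1)$, a contradiction.

As $a$ is admissible, each $B\in\mathcal F'$ contains $a$ pairwise disjoint members of $\mathcal F$ whose colors sum to $a\,c'(B)$ for some $c'(B)\in\Z^d$. As $b$ is admissible, there are $b$ pairwise disjoint members of $\mathcal F'$ on which the sum of $c'$ lies in $b\Z^d$. The $ab$ members of $\mathcal F$ chosen inside them are pairwise disjoint, and the sum of their colors lies in $n\Z^d$.
\end{proof}

\begin{rem}\label{rem:lower}
The exponential dependence on $d$ is necessary for all $n$ and $k$, as one sees by combining Harborth's example with Kneser's coloring. Let $m=nk-1+(2^d-1)(n-1)$. Split $[m]$ into one block of size $nk-1$ and blocks $B_x$ of size $n-1$, one for each nonzero $x\in\{0,1\}^d$. Color a $k$-set by some $x$ such that it meets $B_x$, and by $0$ if there is no such $x$. If $n$ vectors from $\{0,1\}^d$ sum to zero modulo $n$, then they are all equal. But no color class contains $n$ pairwise disjoint sets. So $\kappa_d$ cannot be replaced by an integer below $2^d$ in Corollary~\ref{cor:matching}. We do not determine the optimal base of the exponential.
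\end{rem}

\section{Zero-sum Ramsey numbers via shadows}\label{sec:shadow}

It remains to prove Theorem~\ref{thm:tower}. Fix $r\ge3$, and put
\[
s=\max\{2,\lfloor r/2\rfloor\}\qquad\text{and}\qquad\lambda=\binom rs .
\]
Note that $r\ge2s-1$, and that $r\ge2s$ if $s\ge3$. We abbreviate ``$r$-uniform hypergraph'' to \textbf{$r$-graph}. The \textbf{degree} of an $s$-set is the number of edges containing it, and an $r$-graph is \textbf{divisible} if all these degrees are multiples of $\lambda$. Implicit constants depend only on $r$.

\subsection{Divisible Hypergraphs}

The lower bound comes from coloring $s$-sets instead of $r$-sets. Let $K_t^{(s)}$ denote the complete $s$-graph on $t$ vertices.

\begin{lem}\label{lem:shadow}
Let $G$ be a divisible $r$-graph with $k$ edges, where $\gcd(k,\lambda)=1$. If $G$ has a set of $t\ge s$ vertices all of whose $s$-subsets have positive degree, then $R(G,\Z/k)\ge R(K_t^{(s)},2)$.
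\end{lem}

\begin{proof}
Let $N<R(K_t^{(s)},2)$, and color the $s$-subsets of $[N]$ red and blue with no monochromatic $K_t^{(s)}$. Give each $r$-set the color $\lambda^{-1}\beta\in\Z/k$, where $\beta$ is its number of blue $s$-subsets. The sum over a copy of $G$ is then the residue of the integer $\sum_{f\text{ blue}}\deg(f)/\lambda$, with degrees taken in the copy. The same sum over all $s$-sets $f$ equals $k$, and both colors occur among the sets of positive degree. So this integer lies strictly between $0$ and $k$.
\end{proof}

Let $F$ be the complete $r$-partite $r$-graph with parts of size $\lambda$. It is divisible, with $r\lambda$ vertices and $\lambda^r$ edges. Our hypergraphs will consist of copies of $F$ together with one component that makes the number of edges coprime to $\lambda$. To build this component we use the elementary null designs of Graver and Jurkat~\cite{GJ73}.

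\begin{lem}\label{lem:J}
There are a divisible $r$-graph $J$, with number of edges coprime to $\lambda$, and an $s$-graph $J'$ on the same vertex set, such that every edge of $J$ contains an edge of $J'$. Moreover, $J'$ is complete if $s=2$, and is complete $s$-partite apart from isolated vertices if $s\ge3$.
\end{lem}

\begin{proof}
Let $v=r!\lambda-1$. Then $\binom vj\equiv(-1)^j\pmod\lambda$ for $j\le r$. The identity $\binom vr\lambda=\binom vs\binom{v-s}{r-s}$ shows that $\lambda$ divides $\binom{v-s}{r-s}$. So $K_v^{(r)}$ is divisible and its number of edges is coprime to $\lambda$. This settles the case $s=2$.

Let $s\ge3$. For a formal integer combination $z=\sum_e z_ee$ of $r$-sets, define the degree of an $s$-set $f$ to be $\sum_{e\supset f}z_e$, and the size of $z$ to be $\sum_ez_e$. Start with the sum of the edges of $K_v^{(r)}$. For $i=1,\dots,s$ in turn, introduce a set $V_i=\{y_1,\dots,y_{s+1}\}$ of new vertices. We modify $z$ so that every $r$-set in its support meets each of $V_1,\dots,V_i$.

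Given $e$ in the support, set aside one of its vertices in each of $V_1,\dots,V_{i-1}$. Since $r\ge2s$, we can choose $s+1$ other vertices $x_1,\dots,x_{s+1}\in e$. For $I\subseteq[s+1]$, let $e_I$ arise from $e$ by replacing $x_j$ with $y_j$ for all $j\in I$. The combination $\sum_I(-1)^{|I|}e_I$ has size zero. All of its degrees are zero as well, because every $s$-set misses one of the pairs $\{x_j,y_j\}$. So replacing each $e$ by $-\sum_{I\ne\emptyset}(-1)^{|I|}e_I$ has the desired effect and changes neither the size nor the degrees.

After the last step, reduce each $z_e$ modulo $\lambda$ to lie in $\{0,\dots,\lambda-1\}$. The vertices of $J$ are the pairs $(x,a)$, where $x$ is a vertex used above and $a\in\Z/(\lambda+1)$. Its edges are the sets $\{(x,a_x)\mid x\in e\}$ with $\sum_xa_x\in\{1,\dots,z_e\}$. Then $J$ has $(\lambda+1)^{r-1}\sum_ez_e$ edges, which is coprime to $\lambda$. An $s$-set of $J$ lying over an $s$-set $f$ has degree $(\lambda+1)^{r-s-1}\sum_{e\supset f}z_e\equiv0\pmod\lambda$, and all other $s$-sets have degree zero. Take $J'$ to be complete $s$-partite on the parts $V_i\times\Z/(\lambda+1)$.
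\end{proof}

\subsection{Proof of Theorem~\ref{thm:tower}}

Define $G_t$ as follows. Start with a \emph{body} of $t$ vertices. For each $s$-subset $f$ of the body, add a copy of $F$ that has $f$ inside an edge and whose other vertices are new. Then add a disjoint copy of $J$. The copies of $F$ are edge-disjoint, so $G_t$ is divisible. It is a variant of the hedgehogs of Conlon, Fox, and R\"odl~\cite{CFR17} and of Dubroff, Gir\~ao, Hurley, and Yap~\cite{DGHY23}. The next proof adapts their idea of marking the $s$-sets that are poor in a color.

\begin{lem}\label{lem:poly}
There is a constant $A$ such that $R(G_t,2)\le t^A$ for all large $t$.
\end{lem}

\begin{proof}
We use a standard consequence of H\"older's inequality, going back to Erd\H os~\cite{Erd64}. If a $j$-graph on $N$ vertices has $\gamma N^j$ ordered edges, then a complete $j$-partite $j$-graph with $a$ vertices and $b$ edges has at least $\gamma^bN^a$ homomorphisms into it.

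Color the $r$-subsets of $[N]$ red and blue, where $N=t^A$ for a large integer $A$. Let $v$ and $M=O(t^s)$ be the numbers of vertices of $J$ and of $G_t$. Below, the exponents in bounds of the form $t^{-O(1)}$ do not depend on $A$.

Call an $s$-set $f$ \emph{red-poor} if some set $Z_f$ of at most $M$ vertices, disjoint from $f$, meets every red copy of $F$ that has $f$ inside an edge. Define \emph{blue-poor} likewise. Call an $r$-set \emph{exceptional} if it contains an $s$-set that is poor in the color of the $r$-set.

Every copy of $F$ made of exceptional red $r$-sets contains a red-poor set $f$ together with a vertex of $Z_f$. So there are $O(MN^{r\lambda-1})$ homomorphisms from $F$ to the exceptional red $r$-sets, including those that are not injective. The same holds for blue. Hence
\begin{equation}\label{eq:exc}
\text{the number of exceptional $r$-sets is }O\big((M/N)^{1/\lambda^r}N^r\big).
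\end{equation}

Call a color \emph{good} if some set of $t+v$ vertices contains no $s$-set that is poor in that color. If a color is not good, then by averaging, every set of at least $N/4$ vertices contains $\Omega(t^{-s}N^s)$ sets that are poor in it. Consequently, all but at most $N/4$ vertices lie in $\Omega(t^{-s}N^{s-1})$ such sets.

Suppose that neither color is good. Then there are $\Omega(t^{-2s}N^{2s-1})$ intersecting pairs of a red-poor and a blue-poor set, of which only $O(N^{2s-2})$ share more than one vertex. Since $r\ge2s-1$, there are $\Omega(t^{-2s}N^r)$ $r$-sets containing poor sets of both colors. These are all exceptional, which contradicts~\eqref{eq:exc} for large $A$. So we may assume that red is good.

We claim that there is a monochromatic copy of $J$ in a good color. If blue is good as well, this follows from Ramsey's theorem. If it is not, then at least $t^{-O(1)}N^v$ injections $V(J)\to[N]$ send every edge of $J'$ to a blue-poor set. For $s\ge3$ this follows from the homomorphism count above. For $s=2$ it follows by averaging, since by the Erd\H os--Szekeres bound any $\binom{t+2v}{v}$ vertices contain a clique of blue-poor pairs on $v$ vertices. Under such an injection, every blue edge of $J$ is exceptional. By~\eqref{eq:exc}, for large $A$ one of these injections produces no exceptional edge, and so gives a red copy of $J$. This proves the claim.

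In the good color of this copy, choose a body of $t$ vertices that avoids the copy and contains no poor set. Attach the copies of $F$ to its $s$-subsets one at a time. At most $M$ vertices are in use at any stage, so each new copy can be chosen to meet them only in its own $s$-set. This gives a monochromatic $G_t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tower}]
Take $A>s$ as in Lemma~\ref{lem:poly}. By Dirichlet's theorem, infinitely many primes $k$ are congruent modulo $\lambda^r$ to the number of edges of $J$. Let $k$ be a large such prime and put $t=\lfloor k^{1/A}\rfloor$. Then $G_t$ has at most $k$ vertices and at most $k$ edges. Add disjoint copies of $F$ to $G_t$ to obtain a divisible $r$-graph $G$ with exactly $k$ edges.

By Lemma~\ref{lem:shadow}, $R(G,\Z/k)\ge R(K_t^{(s)},2)$. The classical bounds of Erd\H os and of Erd\H os and Hajnal (see~\cite{CFS10}) state that $R(K_t^{(2)},2)\ge2^{t/2}$ and that $R(K_t^{(s)},2)\ge\twr_{s-1}(\Omega(t^2))$ for $s\ge3$. This gives the lower bound.

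For the upper bound, color the $r$-subsets of a set of $(4r\lambda+1)k$ vertices red and blue. Call a color \emph{scarce} if it does not contain $2k$ vertex-disjoint copies of $F$. For each scarce color, delete the vertices of a maximal collection of disjoint copies of $F$ in that color. At least $k\ge t^A$ vertices remain, and they contain a monochromatic $G_t$. Its color is not scarce, because $G_t$ contains $F$. Of the $2k$ disjoint copies of $F$ in this color, at least $k$ avoid the copy of $G_t$, and these suffice to extend it to a copy of $G$.
\end{proof}

\end{document}
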